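# A short proof of the classification of graded twisted planes

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the classification, due to Bances and Valqui, of the graded twisted tensor products of $K[x]$ with $K[y]$ over an arbitrary field. Dimension counts and a change of generators replace their infinite matrices. The change of generators identifies the algebras $B(a,L)$ with monomial algebras of balanced words. It also lets us complete the case they left open.

**Keywords:** twisted tensor product, monomial algebra, quasi-balanced sequence, Sturmian word.

## Introduction

Twisted tensor products of algebras go back to Čap, Schichl and Vanžura [7]. Families of such products of $K[x]$ with $K[y]$ were constructed in [12], and Conner and Goetz classified the graded ones that are quadratic [8]. Bances and Valqui [4], and Bances in his thesis [3], treated the general graded case by solving equations between infinite matrices. Their classification is complete except in one case.

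Let $K$ be a field. A graded twisted tensor product of $K[x]$ with $K[y]$ is the same as a graded quotient of $K\langle x,y\rangle$ in which the monomials $x^iy^j$ form a basis. We call it a *plane*, and we put $z=x-y$. The $k$-th *rule* of a plane expresses $y^kx$, or equivalently $y^kz$, in this basis. A plane has the *$m$-extension property* if no other plane has the same first $m-1$ rules. After rescaling $x$, we may assume that the coefficient of $x^2$ in the first rule is $0$ or $1$.

Define polynomials $P_k,Q_k$ in $b,c$ by
$$P_0=0,\quad Q_0=1,\quad P_{k+1}=bP_k+Q_k,\quad Q_{k+1}=Q_k-cP_k,$$
and polynomials $d_k,R_k$ in $a,d$ by
$$e=1-d,\quad d_k=d\sum_{j=0}^{k-1}e^j(-a)^{k-1-j},\quad R_k=e^k+d_k .$$
An increasing sequence of integers $L=(L_1,L_2,\dots)$ with $L_1=n\ge2$ is *quasi-balanced* if
$$L_r+L_{r'}\le L_{r+r'}\le L_r+L_{r'}+1\qquad(r,r'\ge1).$$

**Classification Theorem** ([3], [4]). *Every plane, normalized as above, belongs to exactly one row of the table, where $n\ge2$. In rows 1–4 the listed rules determine the plane.*

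| | Rules | Exists | Extension property |
|---|---|---|---|
| 1 | $yx=bxy+cy^2$ | always | quadratic |
| 2 | $yx=x^2+bxy+cy^2$, $(b,c)\ne(-1,1)$ | iff all $Q_k\ne0$ (which forces $c\ne1$) | quadratic |
| 3 | $y^kz=x^kz$ for all $k$ | always | for no $m$ |
| 4 | $y^kz=x^kz$ for $k<n$, and $y^nz=dx^nz-azy^n$, with $(d,a)\ne(1,0)$ | iff all $R_k\ne0$ | $m=n+1$ |
| 5 | $y^kz=x^kz$ for $k<n$, and $y^nz=dx^{n+1}-x^ny+ay^{n+1}$, with $a\ne0$, $d(a+1)=1$ | always | see below |

*For $a,d$ as in row 5 and an increasing sequence $L$ with $L_1=n$, put $g(k)=\#\{r:L_r\le k\}$. The rules*
$$y^kz=\begin{cases}d^{g(k)}x^kz,&k\notin L,\\ d^{g(k)}x^{k+1}-d^{g(k)-1}x^ky+ay^{k+1},&k\in L,\end{cases}\tag{B}$$
*define a plane $B(a,L)$ if and only if $L$ is quasi-balanced. These planes lie in row 5 and have the $m$-extension property for no $m$.*

The proof ends in Section 4.2. Existence is always reduced to a spanning statement and a lower bound on dimensions. The alternative between rows 4 and 5 comes from comparing coefficients in degrees $n+1$ and $n+2$. In row 5 we pass to two nilpotent generators, after which (B) is a statement about counting letters. Section 4.3 is not needed for the theorem. It classifies all the planes in row 5 and answers the first two open problems of [3].

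Several ingredients are borrowed. Combining spanning with Hilbert series is the strategy of [8] in the quadratic case. The module $A/xA$ is a point module in the sense of [2]. It records the superdiagonal of the matrices in [3], and identities (2.1) and (3.4) occur there in matrix form. The combinatorics of words is classical: see [13] and [9] for balanced words and minimal complexity, [1] for graphs of factors, and [11] for the inequalities on $L$. Monomial algebras of Sturmian words are studied in [10] and [5], though I know of no earlier link between them and twisted planes. The only result used without proof is the diamond lemma.

## 1. Preliminaries

In a plane $A$ we have $\dim A_k=k+1$, and left multiplication by $x$ and right multiplication by $y$ are injective. For any graded quotient $A$ of $K\langle x,y\rangle$, let $\varepsilon_k$ be the class of $y^k$ in the right module $A/xA$. In a plane the $\varepsilon_k$ form a basis of this module.

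**Lemma 1.1.** *Let $A$ be a graded quotient of $K\langle x,y\rangle$ with $y^kx\in xA+Ky^{k+1}$ for all $k$. Then the $x^iy^j$ span $A$. If also $\dim A_k\ge k+1$ for all $k$, then $A$ is a plane, and no other plane is a quotient of $A$.*

*Proof.* The subspace $xA+K[y]$ contains $1$ and is stable under right multiplication by $x$ and $y$, so it equals $A$. Hence $A_k=xA_{k-1}+Ky^k$, and spanning follows by induction. The rest follows by comparing dimensions. ∎

We use Bergman's diamond lemma [6] in the following form. Suppose each defining relation of an algebra rewrites a word as a combination of lexicographically smaller words of the same length. Suppose also that, at every overlap or inclusion of two left-hand sides, the two reductions lead to a common result. Then the words containing no left-hand side form a basis.

A *factor* of a word is a block of consecutive letters. A *language* is a set $W$ of words in two letters that is closed under taking factors, and $W_k$ is the set of its words of length $k$. We write $K[W]$ for the free algebra modulo the words outside $W$. It has basis $W$.

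## 2. The quadratic case

**Theorem 2.1.** *Suppose that $a=0$, or that $a=1$ and all $Q_k\ne0$. Then*
$$C=K\langle x,y\rangle/(yx-ax^2-bxy-cy^2)$$
*is the only plane with first rule $yx=ax^2+bxy+cy^2$. If $a=1$, some $Q_k$ vanishes, and a plane with this first rule exists, then $(b,c)=(-1,1)$.*

*Proof.* The space $C_{k+1}$ is the quotient of $C_k\otimes C_1$ by the image of $C_{k-1}$ times the relation. So $\dim C_{k+1}-\dim C_k\ge\dim C_k-\dim C_{k-1}$, which gives $\dim C_k\ge k+1$.

In any graded quotient of $C$ we have $\varepsilon_0x=0$. If $\varepsilon_kx=c_k\varepsilon_{k+1}$, applying the relation to $\varepsilon_k$ gives
$$(1-ac_k)\,\varepsilon_{k+1}x=(bc_k+c)\,\varepsilon_{k+2}.\tag{2.1}$$
For $a=0$, Lemma 1.1 therefore applies to $C$. For $a=1$, induction turns (2.1) into
$$Q_k\,\varepsilon_kx=cP_k\,\varepsilon_{k+1},\qquad\text{provided }Q_0,\dots,Q_{k-1}\ne0.$$
If no $Q_k$ vanishes, Lemma 1.1 applies again.

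Now take a plane with $a=1$, and let $k$ be least with $Q_k=0$. Then $cP_k=0$ and $cP_{k-1}=Q_{k-1}\ne0$. Hence $0=P_k=(b+c)P_{k-1}$, so $b=-c$. In that case $P_j=Q_j=(1-c)^{j-1}$ for $j\ge1$, so $c=1$. ∎

Since $Q_2=1-c$, this proves everything claimed in rows 1 and 2.

## 3. The case $yx=x^2-xy+y^2$

### 3.1. The two alternatives

The remaining first rule says that $z^2=0$. The identity
$$y^{k+1}z=xy^kz-zy^kz\tag{3.1}$$
shows that the rules $y^kz=x^kz$ for $k<n$ are equivalent to
$$zy^jz=0\qquad(0\le j\le n-2).\tag{3.2}$$
It also shows that they imply $x^nz=y^nz+zy^{n-1}z$.

**Proposition 3.1.** *There is exactly one plane with $y^kz=x^kz$ for all $k$.*

*Proof.* The algebra defined by all the relations $zy^jz=0$ has as a basis the words $y^k$ and $y^izy^j$. There are $k+1$ of these in degree $k$, so Lemma 1.1 applies. ∎

Any other plane with $z^2=0$ satisfies (3.2) and $zy^{n-1}z\ne0$ for a unique $n\ge2$.

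**Proposition 3.2.** *Such a plane $A$ satisfies one of the following relations:*

(I) $\ ey^nz+azy^n=d\,zy^{n-1}z$, *with $e=1-d$ and $(d,a)\ne(1,0)$;*

(II) $\ (ay-z)^{n+1}=0$, *with $a\ne0,-1$.*

*Proof.* Let $D$ be the monomial algebra in $y,z$ defined by (3.2), and put $G=zy^{n-1}z$. Let $f\in D_{n+1}$ be $y^nz$ minus the right-hand side of the $n$-th rule of $A$. Then $f$ vanishes in $A$. Write
$$f=\alpha y^{n+1}+\sum_{i=0}^n\beta_i\,y^izy^{n-i}+\gamma G.$$
The words $y^nz$ and $G$ have the same coefficient in each $x^iy^j$. Hence $\beta_n-\gamma=1$.

*Case $\alpha\ne0$.* The space $D_{n+2}$ has as a basis the $n+6$ words
$$y^{n+2},\qquad Z_i=y^izy^{n+1-i}\ \ (0\le i\le n+1),\qquad yG,\qquad Gy,\qquad zy^nz .$$
Since $\dim A_{n+2}=n+3$, the four elements
$$\begin{aligned}
yf&=\alpha y^{n+2}+\textstyle\sum_i\beta_iZ_{i+1}+\gamma\,yG, & zf&=\alpha Z_0+\beta_{n-1}Gy+\beta_n\,zy^nz,\\
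fy&=\alpha y^{n+2}+\textstyle\sum_i\beta_iZ_i+\gamma\,Gy, & fz&=\alpha Z_{n+1}+\beta_1\,yG+\beta_0\,zy^nz
\end{aligned}$$
are linearly dependent in $D$. The elements $zf,fz$ are independent and do not involve $y^{n+2}$. So the dependence can be written $yf-fy=\lambda\,zf+\beta\,fz$.

The coefficients of $Z_1,\dots,Z_{n+1}$ give $\beta_0=\dots=\beta_n=\alpha\beta$, and the coefficient of $yG$ gives $\gamma=\alpha\beta^2$. Thus $f=\alpha(y+\beta z)^{n+1}$. Moreover $\beta\ne0,1$, because $\beta_n\ne\gamma$. This is (II) with $a=-1/\beta$.

*Case $\alpha=0$.* We show that $\beta_i=0$ for $0<i<n$.

Suppose first that $\beta_0=0$, and let $i<n$ be least with $\beta_i\ne0$. By (3.2),
$$0=fy^{i-1}z=\beta_i\,y^iG=\beta_i\,x^iG\quad\text{in }A.$$
This contradicts $G\ne0$.

Suppose now that $\beta_0\ne0$. Write $\varepsilon_kz=\mu_k\varepsilon_{k+1}$, so that $\mu_0=-1$. By (3.2), $\mu_k\mu_l=0$ whenever $0<|k-l|<n$. The equation $\varepsilon_0f=0$ gives $\mu_n=\beta_0\ne0$, so $\mu_n$ is the only nonzero term among $\mu_1,\dots,\mu_{2n-1}$. For $0<i<n$, the equation $\varepsilon_{n-i}f=0$ now reads $\beta_i\mu_n=0$.

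We obtain (I) with $d=-\gamma$ and $a=\beta_0$. The pair $(d,a)=(1,0)$ is excluded because $G\ne0$. ∎

Since $G=x^nz-y^nz$, relation (I) is the $n$-th rule of row 4. In Section 4.1 we check that (II) is the $n$-th rule of row 5. The coefficients of $xy^n$ and $y^{n+1}$ in these rules show that the two rows are disjoint.

### 3.2. The family $A(n,d,a)$

For $(d,a)\ne(1,0)$, let $A(n,d,a)$ be the algebra defined by (3.2) and (I).

**Theorem 3.3.** *A plane satisfying (3.2) and (I) exists if and only if all $R_k\ne0$. In that case it equals $A(n,d,a)$.*

*Proof.* Put $A=A(n,d,a)$. We first show that $\dim A_k=k+1$ and that
$$zy^jz=0\qquad\text{unless } n\mid j+1.\tag{3.3}$$
We have $(e,a)\ne(0,0)$, and reading words backwards exchanges $e$ and $a$ in (I). The argument for these two claims will not use $e+d=1$, so we may assume $e\ne0$.

Relation (I) then rewrites $y^nz$ as a combination of $zy^{n-1}z$ and $zy^n$, which are smaller for $y>z$. Hence $y^{kn}z\in zA$, and (3.3) follows from (3.2). The only ambiguities are $zy^izy^jz$ and $y^nzy^jz$ with $i,j\le n-2$, and they reduce to $0$ both ways. By the diamond lemma, the words
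$$y^k\qquad\text{and}\qquad y^i(zy^{n-1})^rzy^j\quad(0\le i<n,\ \ r,j\ge0)$$
form a basis. There are $k+1$ of them in degree $k$.

Next, for $k\ge1$,
$$e^ky^{kn}z-(-a)^kzy^{kn}=d_k\,zy^{kn-1}z.\tag{3.4}$$
For $k=1$ this is (I). To pass from $k$ to $k+1$, multiply on the left by $T=ey^n-dzy^{n-1}$, and use $Tz=-azy^n$ and $d_{k+1}=de^k-ad_k$.

Combining (3.1) with (3.3) and (3.4), we get
$$y^jz=xy^{j-1}z\quad(n\nmid j),\qquad\quad R_k\,y^{kn}z=d_k\,xy^{kn-1}z+(-a)^kzy^{kn}.\tag{3.5}$$
If no $R_k$ vanishes, Lemma 1.1 applies.

Conversely, suppose that $R_k=0$ and that (3.5) holds in a plane. Then $(-a)^k\varepsilon_{kn+1}=0$, so $a=0$. But then $R_k=e^{k-1}\ne0$, a contradiction. ∎

**Remark 3.4.** Iterating (3.5) gives the explicit rules of [3, Theorem 3.2.3]. For $0\le j<n$,
$$y^{kn+j}z=\sum_{r=0}^k\frac{(-a)^r}{R_r}\Bigl(\prod_{i=r+1}^k\frac{d_i}{R_i}\Bigr)x^{(k-r)n+j}zy^{rn}.$$
Also, $A(n,0,0)$ is a plane for every $n$, and it shares its first $n-1$ rules with the plane of Proposition 3.1. The latter therefore has the $m$-extension property for no $m$.

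## 4. The case $y^nx=dx^{n+1}-x^ny+(a+1)y^{n+1}$

### 4.1. A change of generators

Fix $a\ne0,-1$, and put $t=a+1$ and $d=t^{-1}$. We use the letters $\zeta=z/a$ and $w=y-\zeta$, so that
$$y=w+\zeta,\qquad x=w+t\zeta,\qquad t\ne0,1.$$
Let $h(v)$ be the number of letters $\zeta$ in a word $v$. A word $v$ of length $k$ has coefficient $1$ in $y^k$ and $t^{h(v)}$ in $x^k$. Relations (3.2) and (II) become
$$\zeta w^j\zeta=0\quad(0\le j\le n-2),\qquad w^{n+1}=0.\tag{4.1}$$

Given $L$, define the infinite word $s=s_1s_2\cdots$ by $s_k=\zeta$ if $k\in L$ and $s_k=w$ otherwise. Then $g(k)=h(s_1\cdots s_k)$. Let $\bar s_k$ be the letter different from $s_k$.

**Lemma 4.1.** *The $k$-th rule in (B) is equivalent to $(y^k-d^{g(k)}x^k)\bar s_k=0$, that is, to*
$$\sum_{|v|=k}\bigl(1-t^{h(v)-g(k)}\bigr)\,v\bar s_k=0.\tag{4.2}$$

*Proof.* For $k\notin L$, use $z=a\zeta$. For $k\in L$, the rule reads $y^k(z-ay)=d^{g(k)}x^k(x-ty)$, and $z-ay=x-ty=-aw$. ∎

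Modulo (3.2), a nonzero word of length $n$ contains at most one $\zeta$. So for $k=n=L_1$, equation (4.2) reads $(1-d)w^{n+1}=0$. This identifies (II) with the $n$-th rule of row 5.

### 4.2. The family $B(a,L)$ and quasi-balanced sequences

Call a nonempty word $v$ *adapted* if $h(v)-g(|v|-1)\in\{0,1\}$.

**Lemma 4.2.** *The following are equivalent:*

1. *$L$ is quasi-balanced.*
2. *$g(i)+g(j)\le g(i+j+1)\le g(i)+g(j)+1$ for all $i,j\ge0$.*
3. *Every nonempty factor of $s$ is adapted.*

*Proof.* Since $g$ is nondecreasing, the left inequality in (2) needs to be checked only at $(i,j)=(L_r,L_{r'})$. There it says $L_{r+r'}\le L_r+L_{r'}+1$. The right inequality needs to be checked only at $(L_r-1,L_{r'}-1)$. There it says $L_{r+r'}\ge L_r+L_{r'}$. Finally, (2) is equivalent to (3) because $h(s_{i+1}\cdots s_{i+j+1})=g(i+j+1)-g(i)$. ∎

**Theorem 4.3.** *The rules (B) hold in a plane if and only if $L$ is quasi-balanced. This plane has the $m$-extension property for no $m$.*

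*Proof.* *Sufficiency.* Let $W$ be the language of all factors of the two words
$$\cdots s_2s_1\,\zeta w\,s_1s_2\cdots\qquad\text{and}\qquad\cdots s_2s_1\,w\zeta\,s_1s_2\cdots .$$
Each word of $W$ extends to the left, and $s_1\cdots s_k$ does so in two ways. Hence $|W_k|\ge k+1$.

Every nonempty word of $W$ is adapted:

- If it contains neither central letter, use Lemma 4.2(3).
- If it contains one, it has length $i+1$ and $h\in\{g(i),g(i)+1\}$ for some $i$.
- If it contains both, it has length $i+j+2$ and $h=g(i)+g(j)+1$ for some $i,j$. Use Lemma 4.2(2).

Now let $v\bar s_k\in W$ with $|v|=k$. If $k\notin L$, then $h(v)\ge g(k-1)=g(k)$ and $h(v\zeta)\le g(k)+1$. If $k\in L$, then $h(v)\le g(k-1)+1=g(k)$ and $h(vw)\ge g(k)$. Either way $h(v)=g(k)$, so (4.2) holds in $K[W]$. By Lemma 1.1, $K[W]$ is a plane.

*Necessity.* Reducing (B) modulo $xA$ gives $\varepsilon_is_i=\varepsilon_{i+1}$ and $\varepsilon_i\bar s_i=0$ for $i\ge1$. Applying (4.2) to the $\varepsilon_i$, we find that
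$$t^{h(v)}=t^{g(k)}\qquad\text{whenever } |v|=k \text{ and } v\bar s_k \text{ is a factor of } s.$$

We show by induction on length that the factors of $s$ are adapted. Single letters are adapted. Let $v$ be an adapted factor of length $k$. Then $vs_k$ is adapted, since $h(vs_k)-g(k)=h(v)-g(k-1)$. Suppose $v\bar s_k$ is a factor of $s$. Both $h(v)$ and $g(k)$ lie in $\{g(k-1),g(k-1)+1\}$, and $t\ne1$. So the displayed equality forces $h(v)=g(k)$, and $v\bar s_k$ is adapted. By Lemma 4.2, $L$ is quasi-balanced.

*Extensions.* The sequence $L$ is superadditive and $L+1$ is subadditive. Therefore
$$\frac{L_r}{r}\le\frac{L_{rr'}}{rr'}<\frac{L_{rr'}+1}{rr'}\le\frac{L_{r'}+1}{r'}\qquad(r,r'\ge1).$$
For each $m$ there is thus an open interval of real numbers $\theta$ with $\lfloor r\theta\rfloor=L_r$ for all $r\le m$. The sequences $(\lfloor r\theta\rfloor)_r$ are quasi-balanced and pairwise distinct. They give infinitely many planes with the same first $m$ rules as $B(a,L)$. ∎

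Taking $L_r=rn$ shows that row 5 occurs for all $n$ and $a$. **This completes the proof of the Classification Theorem.**

### 4.3. The remaining planes

An *$n$-language* is a language $W$ in $\zeta,w$ such that $|W_k|=k+1$ for all $k$, every word extends on both sides, and none of the words in (4.1) occurs. A word of $W$ is *left special* or *right special* if it has two one-letter extensions on that side. It is *bispecial* if it is both.

These languages can be listed one length at a time. For $k\le n+1$, exactly $k+1$ words of length $k$ avoid (4.1), so there is no choice. Suppose $W$ has been built up to length $k\ge n+1$. Then $W_{k-1}$ contains exactly one left special word and exactly one right special word. Let $N$ be the set of words of length $k+1$ whose two factors of length $k$ lie in $W_k$. Counting them by their middle factor gives two cases.

- If the two special words differ, then $|N|=k+2$ and $W_{k+1}=N$.
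- If both equal $u$, then $|N|=k+3$ and one word must be deleted. All words of $W_k$ remain extendable exactly when the deleted word is one of $\zeta u\zeta,\ \zeta uw,\ wu\zeta,\ wuw$.

Thus an $n$-language amounts to a free choice of one word out of four each time a bispecial word appears.

**Theorem 4.4.** *The planes in row 5 with parameters $n,a$ are exactly the algebras $K[W]$, where $W$ is an $n$-language and $x=w+t\zeta$, $y=w+\zeta$.*

*Proof.* Let $A=K[W]$, and let $v_0$ be the left special word of length $k$. For every other $v\in W_k$, the unique left extension of $v$ is a multiple of $xv$. Also $wv_0\equiv-t\zeta v_0$ modulo $xA$. So $\zeta v_0$ spans $A_{k+1}/xA_k$, and $y^{k+1}\equiv(1-t)\zeta v_0$. By Lemma 1.1, $A$ is a plane, and by (4.1) it lies in row 5.

Conversely, let $A$ be a plane in row 5, and let $W$ be the set of words that are nonzero in $A$. They extend on both sides, because $xv\ne0\ne vy$ for $v\in W$. We prove by induction that $W_k$ is a basis of $A_k$. For $k\le n+1$ this follows by counting.

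Assume it up to some $k\ge n+1$. The set $N$ spans $A_{k+1}$, so we are done if $|N|=k+2$. Otherwise there is a bispecial word $u\in W_{k-1}$ and, up to a scalar, one linear relation $f=\sum_{v\in N}c(v)v$. We must show that $f$ involves only one word. Below, $\ell$ and $\ell'$ denote letters.

*Step 1: at most one of the four words $\ell u\ell'$ occurs in $f$.* We may extend scalars to an infinite field. For a scalar $\tau\ne0$ put $M=A/(w+\tau\zeta)A$. Then $M_{k+2}\ne0$, since $\dim A_{k+2}>\dim A_{k+1}$.

In $M$ we have $wu=-\tau\zeta u$, and $\zeta v=wv=0$ for every other $v\in W_{k-1}$. Since $u\zeta\ne0$, the word $u$ ends in $w^{n-1}$, so $u\zeta\zeta=uww=0$. Hence $M_{k+2}$ is spanned by $\zeta u\zeta w$ and $\zeta uw\zeta$.

In $M$ the relation $f$ becomes
$$\kappa_\zeta\,\zeta u\zeta+\kappa_w\,\zeta uw=0,\qquad \kappa_\ell=c(\zeta u\ell)-\tau\,c(wu\ell).$$
Multiplying on the right by $w$ and by $\zeta$ shows that $\kappa_\zeta\kappa_w\ne0$ would force $M_{k+2}=0$. So $\kappa_\zeta\kappa_w=0$ for all $\tau\ne0$, and one of the two factors vanishes identically in $\tau$. Thus the words $\ell u\ell'$ occurring in $f$ have the same last letter. By the mirror argument they have the same first letter.

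*Step 2: the lexicographically greatest and least words of $f$ have the form $\ell u\ell'$.* Consider the graph with vertex set $W_{k-1}$ and edge set $W_k$, in which each edge goes from its prefix to its suffix. Every vertex other than $u$ has one incoming and one outgoing edge. So the component of $u$ consists of two cycles through $u$, and any other component is a cycle.

There is in fact no other component. If there were, the span $J$ of its vertices would satisfy $xJ=Jy$, both being the span of its edges. But in the basis $x^iy^j$, the space $Jy$ involves a higher power of $y$ than $xJ$ does.

Suppose the greatest word of $f$ is $\ell v\ell'$ with $v\ne u$. A word containing it is a combination of smaller words, so $A$ is spanned by the nonzero words that avoid it. These are paths that never go all the way round the cycle containing $v$. A long path of this kind is determined by its length, its first edge and its last edge. So $\dim A_j$ is bounded, which is false. Reversing the order of the letters handles the least word.

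By the two steps, the greatest and least words of $f$ coincide. ∎

**Corollary 4.5.** *In row 5, the rules before the $2n$-th are determined by $n$ and $a$. Put $u=w^{n-1}\zeta w^{n-1}$. There are exactly four possible $2n$-th rules, and all of them occur:*

| Deleted word | $y^{2n}z$ |
|---|---|
| $\zeta u\zeta$ | $dx^{2n}z$ |
| $wuw$ | $d^2x^{2n+1}-dx^{2n}y+ay^{2n+1}$ |
| $wu\zeta$ | $d^2x^{2n+1}-dx^{2n}y+ad\,x^ny^{n+1}$ |
| $\zeta uw$ | $dx^{2n}z-ad\,x^{n+1}y^n+ay^{2n+1}$ |

*In the last two cases the plane has the $(2n+1)$-extension property.*

*Proof.* By (4.1), for $n\le j\le2n-1$ the left special word of length $j$ is $w^{n-1}\zeta w^{j-n}$, and the right special word is its mirror image. They coincide only for $j=2n-1$, when both equal $u$. Modulo (4.1), counting letters gives
$$\begin{aligned}
(y^{2n}-dx^{2n})\zeta&=-a\,\zeta u\zeta, & (y^{n+1}-dx^{n+1})y^n&=-a\,\zeta u(\zeta+w),\\
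(y^{2n}-d^2x^{2n})w&=ad\,wuw, & (y^n-dx^n)y^{n+1}&=ad\,wu(\zeta+w).
\end{aligned}$$
The identities on the left give the first two rules, as in Lemma 4.1. Subtracting them from the identities on the right gives the other two.

Suppose that $\zeta uw$ is deleted and that $v$ is bispecial of length at least $2n$. Then $v$ begins and ends with $u$. Since $vw\in W$, it ends with $wu$, so it contains $w^n$. The word $\zeta v\in W$ begins with $\zeta w^{n-1}\zeta$. Hence its first occurrence of $w^n$ is immediately preceded by $\zeta w^{n-1}\zeta$. This produces the factor $\zeta uw$, a contradiction. So no further choice arises in the construction of $W$. The case of $wu\zeta$ is symmetric. ∎

## Conclusions

1. Sections 2, 3, 4.1 and 4.2 prove the classification of [3] and [4] over every field, including the existence criteria and extension properties.
2. Theorem 4.4 completes it. The planes in the last case are the monomial algebras of the $n$-languages.
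3. The four rules in Corollary 4.5 are the candidates found in [3, Propositions 4.2.2 and 4.2.4]. The last two do occur, and they have the $(2n+1)$-extension property. This answers Problems 1 and 2 of [3] affirmatively, and disproves the conjecture in the classification tables of [3] and [4].
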